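# A projection picture for asymptotic homomorphisms of $C^*$-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$, $B$ be separable $C^*$-algebras. An asymptotic homomorphism from $A$ to $B$ carries projections over $A\otimes_{\max}D$ to projections over $B\otimes_{\max}D$, naturally in $D$. We prove the converse. Every normalized natural transformation of Murray–von Neumann classes comes from an asymptotic homomorphism from $A$ itself to $B$ itself, and determines it up to discrete homotopy and inner automorphisms. No suspension, stabilization or nuclearity is needed. It follows that these classes form a complete invariant for shape equivalence. The proof classifies almost homomorphisms of a prescribed accuracy, up to homotopy, by projections in the tensor product with one explicit $C^*$-algebra.

## Introduction

The $E$-theory of Connes and Higson [CH] is built from asymptotic homomorphisms between suspended and stabilized $C^*$-algebras. The maps that occur in practice, such as those coming from almost representations of groups, are usually defined on the algebra itself. Manuilov [M] showed that the suspension can be removed if asymptotic homomorphisms are replaced by pairs of maps with equal deficiency. This leaves the problem of describing the genuine asymptotic homomorphisms from $A$ to $B$. By results of Dadarlat [D] and of Carrión and Schafhauser [CS], this is essentially the problem of computing the shape category of Effros, Kaminker and Blackadar [EK], [Bl].

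Answers are known in special situations. If $A$ is homotopy symmetric and $B$ is stable, one gets $E(A,B)$ [DL]. The nuclear homotopy symmetric algebras were characterized in [DP] and [G]. For commutative algebras the problem leads to connective $K$-theory [DN]. After group completion, Bunke [Bu] compares the answer with $E$-theory for a class generated by nuclear quasidiagonal algebras. In general there is no group structure, and even existence is delicate: its discrete version includes the question whether $A$ has a non-zero MF quotient.

Our aim is to give a description valid for all separable $C^*$-algebras. Let $V$ denote the Murray–von Neumann semigroup. For unital $A$ and $B$ we establish a bijection
$$
\left\{\begin{matrix}\text{unital asymptotic homomorphisms}\\ \text{from }A\text{ to }B\end{matrix}\right\}\Big/\!\sim\ \ \cong\ \ \left\{\begin{matrix}\text{natural transformations}\\ V(A\otimes_{\max}\cdot)\to V(B\otimes_{\max}\cdot)\\ \text{with }[1]\mapsto[1]\end{matrix}\right\}.
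$$
Here $\sim$ means that the restrictions to integer values of the parameter are homotopic up to inner automorphisms. The same holds without units if one uses projections with a prescribed scalar part (Theorem 6.4). The invariant does not see the difference between homotopy and the relation $\sim$, but it does determine the shape (Theorem 7.1).

Projections in tensor products have long served as obstructions, from Skandalis's work on $K$-nuclearity [Sk] to Ozawa's on quasidiagonality [O2]. The bijection shows that, for asymptotic homomorphisms, there are no other obstructions. Theorem 7.2 gives a concrete version of this for discrete asymptotic homomorphisms into finite algebras.

The main step is an exact statement at each finite level. To a finite subset of $A$ and a bound on the deficiency we attach a $C^*$-algebra $I$ such that almost homomorphisms over any unital $C$ are classified up to homotopy by $V(I\otimes C)$ (Corollary 5.5).

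The algebraic model for this step is the computation of projective modules over universal rings by Bergman [Be] and Schofield [Sc]. We use Higman's linearization trick [H]. The separation argument of Section 4 is a form of the $S$-procedure of control theory [MT], and is close to the proofs of noncommutative Positivstellensätze [HM], [O1].

## 1. Projections with coefficients

From now on $\otimes$ is the maximal tensor product, which is exact and commutes with inductive limits, and $\odot$ is the algebraic one. We write $T>0$ if $T$ is positive and invertible. The algebra of compact operators is $\mathbb K$, and $\mathcal T$ is the Toeplitz algebra, generated by the shift $S$.

A *module* over a unital $C^*$-algebra means a finitely generated projective Hilbert module. A module map $L$ is left invertible if and only if $L^*L>0$. In that case we identify $\operatorname{coker}L$ with the range of $1-L(L^*L)^{-1}L^*$.

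For a unital $*$-homomorphism $\pi$ we write $\pi P$ and $\pi L$ for the induced module and map, and we also write $\pi$ for $\mathrm{id}\otimes\pi$. If $\pi$ is surjective, then every map $\pi P_1\to\pi P_2$ lifts.

Let $A^+$ be $A$ with a new unit adjoined, and let $\epsilon:A^+\to\mathbb C$ be the canonical character.

**Definition 1.1.** A *pair* $(D,r)$ consists of a separable stable $C^*$-algebra $D$ and a projection $r\in D$. Morphisms of pairs are $*$-homomorphisms that respect the projections.

Let $V(A;D,r)$ be the set of projections $p\in A^+\otimes D$ with $\epsilon p=r$, modulo equivalence by partial isometries $w$ with $\epsilon w=r$. The class of $1\otimes r$ is called *distinguished*.

In particular, $V(A;D,0)=V(A\otimes D)$. Close projections with the same scalar part define the same class. Hence $V(A;D,r)$ is homotopy invariant in $A$ and commutes with inductive limits.

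An *asymptotic homomorphism* $(\varphi_t)$ from $A$ to $B$ is a $*$-homomorphism $A\to C_b(\mathbb R_+;B)/C_0(\mathbb R_+;B)$. A *discrete* one, $(\varphi_m)$, is a $*$-homomorphism $A\to\ell^\infty(B)/c_0(B)$. Homotopies are defined by using $C([0,1];B)$ in place of $B$.

A discrete asymptotic homomorphism induces a $*$-homomorphism
$$A^+\otimes D\to\ell^\infty(B^+\otimes D)/c_0(B^+\otimes D).$$
Lifting projections, we obtain for each $y\in V(A;D,r)$ a sequence $\varphi_{m*}(y)\in V(B;D,r)$, well defined up to finitely many terms. If $(\varphi_m)$ is the restriction of an asymptotic homomorphism $\varphi$, this sequence is eventually constant, and we denote its value by $\varphi_*(y)$.

The transformation $\varphi_*$ is natural in $(D,r)$ and preserves the distinguished classes. Taking $r=0$ gives a natural transformation $V(A\otimes\cdot)\to V(B\otimes\cdot)$ on separable $C^*$-algebras.

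**Definition 1.2.** Asymptotic homomorphisms $\varphi$, $\psi$ are *weakly equivalent* if there are unitaries $u_m\in1+B$ such that the discrete asymptotic homomorphisms $(\varphi_m)$ and $(u_m\psi_m(\cdot)u_m^*)$ are homotopic.

Homotopic asymptotic homomorphisms are weakly equivalent. If $B$ is stable, the unitaries can be omitted, since inner automorphisms are then homotopic to the identity. Neither a homotopy nor a conjugation changes the classes above, so weakly equivalent $\varphi$ and $\psi$ satisfy $\varphi_*=\psi_*$.

## 2. A map from almost homomorphisms to projections

In Sections 2–5 we fix elements $x_0=1,x_1,\ldots,x_n$ of a unital $C^*$-algebra and a number $\gamma>0$. Let $E$ be the linear span of the elements $x_i^*x_j$, and let $C$ be a unital $C^*$-algebra.

**Definition 2.1.** An *almost homomorphism* over $C$ is a unital selfadjoint linear map $\varphi:E\to\mathcal L(P)$, where $P$ is a $C$-module, whose deficiency
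$$
\Delta=\big[\varphi(x_i^*x_j)-\varphi(x_i)^*\varphi(x_j)\big]_{i,j=1}^n
$$
satisfies $\|\Delta\|<\gamma$.

Set $g=[x_i^*x_j]_{i,j=0}^n$, $J=\operatorname{diag}(0,1,\ldots,1)$, $k=1+(n+1)(n+2)$, and
$$
q=(-1)\oplus(g-\gamma J)\oplus(-g-\gamma J)^{\oplus(n+1)}\in M_k(E).
$$
We call the second block *main* and the last $n+1$ blocks *auxiliary*. Let $f_*$ be the basis vector of the first block, and let $f_0,\ldots,f_n$ be those of the main block. Set
$$
v=f_*+f_0\in\mathbb C^k,\qquad x=(0,x_0,\ldots,x_n,0,\ldots,0)\in M_{1,k}(E).
$$
Then $v^*qv=0$ and $xv=1$. Linear maps are applied to matrices entrywise.

**Definition 2.2.** Let $D$ be the universal unital $C^*$-algebra generated by the entries of a projection $e\in M_k(D)$ such that $e\lambda(q)e=0$ for every linear functional $\lambda$ on $E$.

The algebra $D$ has two characters that we shall use: $\chi_0$ sends $e$ to $0$, and $\chi_1$ sends $e$ to the projection onto $\mathbb Cv$. Set $I=\operatorname{Ker}\chi_1$.

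For a $C$-module $P$, define the $D\otimes C$-modules
$$
\widetilde P=D\otimes P,\qquad WP=e\widetilde P^k,\qquad W^\perp P=(1-e)\widetilde P^k.
$$
Maps of $C$-modules act on the induced modules, and we keep the same letters for them. Expanding in a basis of $E$, we see that
$$
e\,\psi(q)\,e=0\quad\text{for every linear map }\psi:E\to\mathcal L(P).\tag{2.1}
$$

Let $\varphi:E\to\mathcal L(P)$ be unital, selfadjoint and linear. Set $a=(\varphi(x_0),\ldots,\varphi(x_n))$, and let $U$ be the invertible matrix obtained from the identity by replacing its first row with $a$. Then
$$
\varphi(g\pm\gamma J)=a^*a+\big(0\oplus(\Delta\pm\gamma)\big)=U^*\big(1\oplus(\Delta\pm\gamma)\big)U.\tag{2.2}
$$

**Lemma 2.3.** *If $\varphi$ is an almost homomorphism, then $\varphi(x)^*\varphi(x)-\frac12\varphi(q)>0$.*

*Proof.* By (2.2), the blocks of $2\varphi(x)^*\varphi(x)-\varphi(q)$ are $1$, $U^*(1\oplus(\gamma-\Delta))U$ and $U^*(1\oplus(\gamma+\Delta))U$. ∎

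By this lemma and (2.1), the map
$$
L_\varphi=\varphi(x)|_{WP}:WP\to\widetilde P
$$
is left invertible. Set $c(\varphi)=\operatorname{coker}L_\varphi$. Then
$$
\chi_0c(\varphi)=P,\qquad\chi_1c(\varphi)=0,\tag{2.3}
$$
so $c(\varphi)$ defines a class in $V(I\otimes C)$.

To reverse this construction we shall deform left invertible maps, using the following fact.

**Lemma 2.4.** *Let $L_t$, $t\in[0,1]$, be a norm-continuous path of left invertible module maps. Let $\pi$ be a unital $*$-homomorphism such that the range of $\pi L_t$ does not depend on $t$. Then there is an isomorphism $\operatorname{coker}L_0\to\operatorname{coker}L_1$ that $\pi$ takes to the identity.*

*Proof.* The cokernel projections $p_t$ are continuous in $t$, and $\pi p_t$ is constant. Take $p_{t_N}\cdots p_{t_1}p_{t_0}$ for a fine partition of $[0,1]$. ∎

## 3. Making presentations linear

We need a relative setting. Let $\pi:C\to C'$ be a unital surjection, where $C'=0$ is allowed. Let $P^\circ$ be a $C$-module, and let $\varphi'$ be an almost homomorphism on $P'=\pi P^\circ$.

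A *marked module* is a $D\otimes C$-module $N$ together with an isomorphism $\pi N\cong c(\varphi')$. Isomorphisms of marked modules must respect the markings.

For $C$-modules $P_1,P_2$, set
$$
G(P_1,P_2)=WP_1\oplus W^\perp P_2\subset\widetilde P_1^k\oplus\widetilde P_2^k.
$$
Let $T$ be a noncommutative polynomial in the entries of $e$ whose coefficients are $C$-module maps $P_1^k\oplus P_2^k\to P_3$. Its restriction $L:G(P_1,P_2)\to\widetilde P_3$ is called a *polynomial map*. If $T$ is a constant $\beta$, we call $L$ a *pencil*.

**Definition 3.1.** A polynomial map is *adapted* if $P_1=P^\circ\oplus P_1^\bullet$, $P_3=P^\circ\oplus P_3^\bullet$, and

- (a1) $L$ is left invertible;
- (a2) the $P'$-component of the polynomial $\pi T$ is constant, equal to $\varphi'(x)$ on $P'^k$ and to zero on the other summands;
- (a3) $\pi L$ maps $\pi G(P_1^\bullet,P_2)$ onto $\pi\widetilde P_3^\bullet$.

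For an adapted map,
$$
\pi L=\begin{pmatrix}L_{\varphi'}&0\\ *&L^\bullet\end{pmatrix},\qquad L^\bullet\text{ invertible}.\tag{3.1}
$$
Every map of the form (3.1) has range $\operatorname{Im}L_{\varphi'}\oplus\pi\widetilde P_3^\bullet$. Hence the cokernel of an adapted map is a marked module.

**Lemma 3.2.** *Let $N$ be a marked module such that $N\oplus F\cong F$ for some free module $F$. Then $N$ is isomorphic to the cokernel of an adapted pencil.*

*Proof.* **First step.** Set $M_1=WP^\circ\oplus N$ and $M_2=\widetilde P^\circ$. The map $L_{\varphi'}$ and the marking give an isomorphism $u:\pi M_1\to\pi M_2$. Lift $u$ and $u^{-1}$ to maps $y$ and $z$. The automorphism
$$
\begin{pmatrix}1&0\\y&1\end{pmatrix}\begin{pmatrix}1&-z\\0&1\end{pmatrix}\begin{pmatrix}1&0\\y&1\end{pmatrix}
\quad\text{of }M_1\oplus M_2\text{ lifts}\quad
\begin{pmatrix}0&-u^{-1}\\u&0\end{pmatrix}.
$$
Write $\widetilde P^\circ\oplus F=\widetilde R$, and add to this automorphism the identity of $F\oplus W^\perp P^\circ\oplus\widetilde R^{k-1}$. Since $\widetilde R^k=WR\oplus W^\perp R$, the source becomes
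$$N\oplus G(P^\circ\oplus R,\ P^\circ\oplus R).$$
Since $N\oplus F\cong F$, the target becomes $M_2\oplus\widetilde P_3^\bullet$ for some $C$-module $P_3^\bullet$.

Delete $N$ from the source. This gives a left invertible map $L$ with $\pi L=L_{\varphi'}\oplus L^\bullet$, where $L^\bullet$ is invertible, and $\operatorname{coker}L\cong N$ as marked modules.

**Second step.** Let $p$ be the projection onto the source $G$ of $L$, and let $\beta$ be a constant lift of $\varphi'(x)\oplus0$. The extension $Lp+\beta(1-p)$ of $L$ is the sum of $\beta$, a map with values in $\widetilde P_3^\bullet$, and a map killed by $\pi$.

Each of the last two maps is a norm limit of polynomials whose coefficients have the corresponding property. For the last one this is exactness of $\otimes$. A close approximation therefore gives an adapted polynomial map. By Lemma 2.4, applied to the linear path, its marked cokernel is still $N$.

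**Third step.** Suppose that $T$ has degree $d\ge1$. Write $T=T_0+\sum_{i,j}T_{ij}e_{ij}$, where $T_0$ is constant and $\deg T_{ij}<d$.

Let $X=P_1^k\oplus P_2^k$ and $Y=X^k$. Define the constant map $T_2:X\to Y^k$ by $T_2\xi=(\delta_{ij}\xi)_{i,j}$. Then $eT_2\xi=(e_{ij}\xi)_{i,j}$, so $T=T_0+T_1eT_2$, where $T_1$ is the row $(T_{ij})$. Consider the polynomial map
$$
G(P_1,P_2)\oplus WY\oplus W^\perp Y\to\widetilde P_3\oplus\widetilde Y^k,\qquad
(\xi,w,w')\mapsto(T_0\xi+T_1w,\ w+w'-T_2\xi).
$$
It has degree less than $d$. After the invertible substitution $\zeta=w+w'-T_2\xi$ it becomes
$$(\xi,\zeta)\mapsto(L\xi+T_1e\zeta,\ \zeta).$$
By (a2), the coefficients of $\pi T_1$ take values in $\pi P_3^\bullet$. Hence the new map is adapted and has the same marked cokernel. Induction on $d$ finishes the proof. ∎

## 4. Certificates of left invertibility

A *null form* on $P_1^k\oplus P_2^k$ is an operator
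$$
Q=\begin{pmatrix}\psi(q)&\Pi\\ \Pi^*&0\end{pmatrix},
$$
where $\psi:E\to\mathcal L(P_1)$ is selfadjoint and linear, and $\Pi:P_2\to P_1$ is a $C$-module map applied in each of the $k$ coordinates. By (2.1), and since $\Pi$ commutes with $e$, the compression of $Q$ to $G(P_1,P_2)$ is zero.

**Definition 4.1.** A *certificate* for the pencil $L=\beta|_{G(P_1,P_2)}$ is a null form $Q$ with $\beta^*\beta-Q>0$.

This inequality is over $C$ and does not involve $D$.

**Lemma 4.2.** *A pencil is left invertible if and only if it has a certificate.*

*Proof.* Compressing $\beta^*\beta-Q>0$ to $G(P_1,P_2)$ gives $L^*L>0$.

Conversely, suppose there is no certificate. The real affine space of operators $\beta^*\beta-Q$ then misses the open cone of positive invertible operators. By the Hahn–Banach theorem there is a state $\omega$ on $\mathcal L(P_1^k\oplus P_2^k)$ with $\omega(\beta^*\beta-Q)\le0$ for all null forms $Q$. It follows that $\omega(Q)=0$ for all $Q$, and that $\omega(\beta^*\beta)=0$.

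Write $P_j=p_jC^m$. There are a unital representation of $C$ on a Hilbert space $H$ and vectors
$$\xi=(\xi_i)=p_1\xi,\qquad\eta=(\eta_i)=p_2\eta\qquad\text{in }(H^k)^m$$
such that $\omega$ is the vector state of $(\xi,\eta)$. In particular, $\beta(\xi,\eta)=0$.

Take $\psi=\lambda(\cdot)t$, with $\lambda$ and $t\in p_1M_m(C)p_1$ selfadjoint, and pass to complex linear combinations. Then take $\Pi$ arbitrary. The equalities $\omega(Q)=0$ give
$$
\langle\lambda(q)c\,\xi_i,\xi_j\rangle=0,\qquad\langle c\,\eta_i,\xi_j\rangle=0
$$
for all $c\in C$, all $i,j$, and all functionals $\lambda$ on $E$.

Let $e_0$ be the projection of $H^k$ onto the closed span of the vectors $c\,\xi_i$. Its entries commute with $C$, and
$$e_0\lambda(q)e_0=0,\qquad e_0\xi_i=\xi_i,\qquad e_0\eta_i=0.$$
Thus $e\mapsto e_0$ defines a representation of $D\otimes C$ on $H$. In this representation $(\xi,\eta)$ is a non-zero vector in the source of $L$ that is killed by $L$. So $L$ is not left invertible. ∎

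**Lemma 4.3.** *An adapted pencil has a certificate $Q$ with $\pi Q=\frac12\varphi'(q)\oplus Q^\bullet$, where $Q^\bullet$ is a certificate for $L^\bullet$.*

*Proof.* Write
$$\pi\beta=\begin{pmatrix}\varphi'(x)&0\\ \alpha&\beta^\bullet\end{pmatrix},$$
and let $Q_2$ be a certificate for $L^\bullet$. For $0<\delta\le\frac12$, the inequality $|y+z|^2\ge\frac12|z|^2-|y|^2$ gives
$$
\pi(\beta^*\beta)\ge\big(\varphi'(x)^*\varphi'(x)-2\delta\alpha^*\alpha\big)\oplus\delta\,\beta^{\bullet*}\beta^\bullet.
$$
By Lemma 2.3, $Q'=\frac12\varphi'(q)\oplus\delta Q_2$ is a certificate for $\pi L$ when $\delta$ is small. Compression to the second summand shows that $Q^\bullet=\delta Q_2$ is a certificate for $L^\bullet$.

Let $Q_0$ be a certificate for $L$, and let $Q_1$ be a null form lifting $Q'$. Take a quasicentral approximate unit of $\operatorname{Ker}\pi$ in $C$, and let it act on $P_j=p_jC^m$ by compression of diagonal matrices. This gives a quasicentral approximate unit $(u)$ for the kernel of $\pi$ in $\mathcal L(P_1^k\oplus P_2^k)$.

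The operator $Q=Q_1+u^{1/2}(Q_0-Q_1)u^{1/2}$ is a null form lifting $Q'$. Moreover, $\beta^*\beta-Q$ is asymptotically equal to
$$
u^{1/2}(\beta^*\beta-Q_0)u^{1/2}+(1-u)^{1/2}(\beta^*\beta-Q_1)(1-u)^{1/2}.
$$
For some $\delta'>0$ we have $\beta^*\beta-Q_0\ge\delta'$, and $\beta^*\beta-Q_1\ge\delta'$ modulo the kernel of $\pi$. Hence $\beta^*\beta-Q\ge\delta'/2$ for large $u$. ∎

## 5. A map from projections to almost homomorphisms

We now extract an almost homomorphism from a certificate. All the inequalities we need come from the following observation.

**Lemma 5.1.** *Let $\beta:X\to Y$ and $Q=Q^*\in\mathcal L(X)$ satisfy $\beta^*\beta-Q>0$. Let $X_1\subset X$ be a direct summand such that the compression of $Q$ to $X_1$ is zero and $\beta|_{X_1}$ is invertible. If $z:Z\to X$ is left invertible modulo $X_1$, then there is a map $s:Z\to X_1$ with*
$$
z^*Qz+z^*Qs+s^*Qz<0.
$$

*Proof.* Choose $s$ with $\beta(z+s)=0$. The map $z+s$ is left invertible, so $(z+s)^*Q(z+s)<0$. Also $s^*Qs=0$. ∎

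**Lemma 5.2.** *Let $L=\beta|_{G(P_1,P_2)}$ be a pencil with a certificate $Q$, given by $\psi$ and $\Pi$, and suppose that $\chi_1L$ is invertible. Then $\Pi$ and $\beta|_{P_2^k}$ are left invertible. Set*
$$P=\operatorname{Ker}\Pi^*,\qquad\bar P=\beta(P_2^k)^\perp\subset P_3,$$
*and let $\beta_0:P^k\to\bar P$ and $\psi_0:E\to\mathcal L(P)$ be the compressions of $\beta$ and $\psi$. Then*

1. *$\beta_0^*\beta_0-\psi_0(q)>0$;*
2. *$\operatorname{coker}L\cong\operatorname{coker}(\beta_0|_{WP})$;*
3. *the map $b=\beta_0v:P\to\bar P$ is invertible;*
4. *if $L$ is invertible, then $P=\bar P=0$.*

*Proof.* Apply Lemma 5.1 to
$$X_1=\chi_1G(P_1,P_2)=(v\otimes P_1)\oplus(v^\perp\otimes P_2),\qquad z\eta=(0,v\otimes\eta),\quad\eta\in P_2.$$
Here $z^*Qz=0$ and $Qz\eta=(v\otimes\Pi\eta,0)$. Hence $s'\Pi+(s'\Pi)^*<0$ for some map $s'$, and $\Pi$ is left invertible. The map $\beta|_{P_2^k}$ is left invertible because the lower right corner of $Q$ is zero.

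(1) Choose $y:P^k\to P_2^k$ with $\beta(\xi,y\xi)=\beta_0\xi$. Pull $\beta^*\beta-Q>0$ back along $\xi\mapsto(\xi,y\xi)$, and use $\Pi^*\xi=0$.

(2) Write $G(P_1,P_2)=WP\oplus W(P^\perp)\oplus W^\perp P_2$, and set
$$
\iota_t(w_0,w_1,w')=\big(w_0+(1-t)w_1,\ w'+t\,\Pi^*w_1\big),\qquad L_t=\beta\iota_t,\qquad t\in[0,1].
$$
The map $\Pi^*:P^\perp\to P_2$ is invertible, and $\Pi^*w_1\in WP_2$ is orthogonal to $w'$. Hence each $\iota_t$ is left invertible. By (2.1), the value of the form $Q$ on $\iota_t(w_0,w_1,w')$ is
$$
2t(1-t)\langle\Pi^*w_1,\Pi^*w_1\rangle\ge0.
$$
So each $L_t$ is left invertible. We have $L_0=L$ and $\operatorname{Im}L_1=\beta(WP)+\beta(\widetilde P_2^k)$. Therefore $\operatorname{coker}L_1=\operatorname{coker}(\beta_0|_{WP})$, and Lemma 2.4 applies.

(3) The map $b$ is left invertible by (1), since $v^*qv=0$. Applying $\chi_1$ to (2) shows that it is surjective.

(4) Applying $\chi_0$ to (2) gives $\bar P=0$. Then $P=0$ by (3). ∎

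**Lemma 5.3.** *In Lemma 5.2, $h=\psi_0(1)$ is positive and invertible, $\varphi=h^{-1/2}\psi_0(\cdot)h^{-1/2}$ is an almost homomorphism on $P$, and $\operatorname{coker}(\beta_0|_{WP})\cong c(\varphi)$.*

*Proof.* Apply Lemma 5.1 to $\beta_0$, $\psi_0(q)$, $X_1=v\otimes P$, and the inclusion $z$ of an auxiliary block. Since $q$ is block diagonal, the cross terms vanish, and we get $\psi_0(g+\gamma J)>0$. The upper left entry gives $h>0$. Then (2.2) gives $\Delta+\gamma>0$ for the deficiency $\Delta$ of $\varphi$.

Apply Lemma 5.1 again, now to $\beta_0h^{-1/2}$, $\varphi(q)$, and the map $z\xi=U^{-1}(0,\xi)$ of $P^n$ into the main block. We have
$$v^*\varphi(q)z=az=0,\qquad z^*\varphi(q)z=\Delta-\gamma.$$
Hence $\Delta-\gamma<0$. Thus $\|\Delta\|<\gamma$.

Set
$$
\rho_0=h^{1/2}b^{-1}\beta_0h^{-1/2},\qquad\rho_t=(1-t)\rho_0+t\,\varphi(x).
$$
The map $\sqrt2\,h^{1/2}b^{-1}$ identifies the cokernels of $\beta_0|_{WP}$ and $\rho_0|_{WP}$. By Lemma 2.4, it remains to show that every $\rho_t|_{WP}$ is left invertible.

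Since $\rho_tv=1$, the formula $\kappa_t\xi=\xi-v\rho_t\xi$ defines an isomorphism $v^\perp\otimes P\to\operatorname{Ker}\rho_t$. Since $v^*qv=0$, the operator $\kappa_t^*\varphi(q)\kappa_t$ is affine in $t$. It is negative and invertible at $t=0$ by Lemma 5.2(1), and at $t=1$ by Lemma 2.3. So it is negative and invertible for all $t$.

In the coordinates $\kappa_t\xi+v\eta$ on $P^k$, the form $\mu\rho_t^*\rho_t-\varphi(q)$ has diagonal entries $-\kappa_t^*\varphi(q)\kappa_t$ and $\mu$. Its off-diagonal entries do not depend on $\mu$. It is therefore positive and invertible for large $\mu$, and (2.1) finishes the proof. ∎

**Theorem 5.4.** *Let $\pi:C\to C'$ be a unital surjection and $\varphi'$ an almost homomorphism over $C'$. Let $N$ be a $D\otimes C$-module with $\chi_1N=0$, and let an isomorphism $\pi N\cong c(\varphi')$ be given. Then there are an almost homomorphism $\varphi$ over $C$, a unitary identification $\pi\varphi=\varphi'$, and an isomorphism $N\cong c(\varphi)$ that lifts the given one.*

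*Proof.* Let $\varphi'$ act on $P'$, and set $P^\circ=\chi_0N$. By (2.3), $\pi P^\circ\cong P'$. By polar decomposition we may identify these two modules unitarily, so we are in the setting of Section 3.

**Claim 1.** *The theorem holds if $N\oplus F\cong F$ for a free module $F$.*

Take an adapted pencil $L$ from Lemma 3.2 and a certificate from Lemma 4.3. Since $\chi_1N=0$, the map $\chi_1L$ is invertible. Lemmas 5.2 and 5.3 give $\varphi$ and an isomorphism $N\cong c(\varphi)$. Their constructions commute with $\pi$, so it remains to follow them over $C'$.

Lemma 5.2(4), applied to $L^\bullet$ and $Q^\bullet$, gives
$$
\pi P=\pi\bar P=P',\qquad\pi\beta_0=\varphi'(x),\qquad\pi\psi_0=\tfrac12\varphi'.
$$
The maps $\pi L_t$ are lower triangular with upper left entry $L_{\varphi'}$. Their lower right entries form a path of left invertible maps starting at $L^\bullet$, so they are invertible. Hence every $\pi L_t$ has the form (3.1), and its range does not depend on $t$.

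Finally,
$$\pi\varphi=\varphi',\qquad\pi(\sqrt2\,h^{1/2}b^{-1})=1,\qquad\pi\rho_t=\varphi'(x)\ \text{ for all }t.$$
By Lemma 2.4, all the isomorphisms used respect the markings.

**Claim 2.** *The general case reduces to Claim 1.*

Let $p_0=1-SS^*$. The map $y\mapsto y\otimes p_0$ identifies $C$ with a corner of $C\otimes\mathcal T$, so it induces a fully faithful $*$-functor on modules. The same holds for $C'$, $D\otimes C$ and $D\otimes C'$. These functors commute with $\pi$, $\chi_0$, $\chi_1$ and $c$.

If $N$ is given by a projection $p$, then its image is the cokernel of the isometry $p\otimes S+(1-p)\otimes1$ of a free module. So Claim 1 applies over $C\otimes\mathcal T$. By (2.3), the resulting almost homomorphism acts on a module isomorphic to the image of $\chi_0N$. By full faithfulness, it comes from an almost homomorphism over $C$, and the identifications descend as well. ∎

Call two almost homomorphisms over $C$ *homotopic* if, up to unitary isomorphism, they are the endpoints of an almost homomorphism over $C([0,1];C)$.

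**Corollary 5.5.** *The map $c$ is a bijection from the homotopy classes of almost homomorphisms over $C$ onto $V(I\otimes C)$.*

*Proof.* By exactness, $V(I\otimes C)$ is the set of isomorphism classes of modules $N$ with $\chi_1N=0$. For surjectivity, apply Theorem 5.4 to $C\to0$. For injectivity, apply it to the evaluation $C([0,1];C)\to C\oplus C$ and a constant module $N$. ∎

## 6. Asymptotic homomorphisms and natural transformations

Let $A$, $B$ be separable. We treat two cases at once.

- In the *general case*, $\mathcal A=A^+$ and $\mathcal B=B^+$, and $\epsilon$ is the canonical character. We use the sets $V(\,\cdot\,;D,r)$.
- In the *unital case*, $\mathcal A=A$ and $\mathcal B=B$ are unital, and $\epsilon$ is the map to the zero algebra. We use the sets $V(\,\cdot\otimes D)$. All conditions involving $\epsilon$ or $r$ are then void.

In the unital case it is enough to consider stable $D$, because $D\to D\otimes\mathbb K$ induces a bijection on $V(\,\cdot\otimes D)$.

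Choose a countable group $\{x_0=1,x_1,x_2,\ldots\}$ of unitaries in $\mathcal A$, listed with repetitions allowed, whose span $E_\infty$ is dense. By enlarging it countably many times, we arrange that every selfadjoint contraction in its $\mathbb Q[i]$-span is the real part of some $x_j$. Then every unital $*$-homomorphism from $E_\infty$ to a $C^*$-algebra is contractive on selfadjoint elements, and so extends to $\mathcal A$.

Let $E_n$, $D_n$, $c_n$ be the objects of Section 2 for $x_0,\ldots,x_n$ and $\gamma=1/n$. Let $\mathcal R_n(\mathcal B)$ be the space of almost homomorphisms $\varphi:E_n\to\mathcal B$ with $\epsilon\varphi=\epsilon$. Restriction maps $\mathcal R_{n+1}(\mathcal B)$ to $\mathcal R_n(\mathcal B)$.

A sequence $\varphi_m\in\mathcal R_{n(m)}(\mathcal B)$ with $n(m)\to\infty$ is bounded on each $x_j$ and asymptotically multiplicative on $E_\infty$. It therefore defines a discrete asymptotic homomorphism from $A$ to $B$, which is unital in the unital case. Continuous families give asymptotic homomorphisms in the same way. Conversely, take a unital selfadjoint linear lift of an asymptotic homomorphism, compatible with $\epsilon$. Then $\varphi_t|_{E_n}\in\mathcal R_n(\mathcal B)$ for all large $t$.

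Let $r_n\in D_n$ be the cokernel projection of $L_\epsilon$. For $\varphi\in\mathcal R_n(\mathcal B)$, we regard $c_n(\varphi)$ as a class over the pair $(D_n\otimes\mathbb K,r_n)$. Any class over this pair gives a marked module for $\pi=\epsilon$ and $\varphi'=\epsilon$. By polar decomposition, two classes are equal if their marked modules are isomorphic.

The inclusion $E_n\subset\mathcal A$ lies in $\mathcal R_n(\mathcal A)$. We denote its class by $y_n$.

**Lemma 6.1.** *If $\varphi,\psi\in\mathcal R_n(\mathcal B)$ and $c_n(\varphi)=c_n(\psi)$, then $\varphi$ is connected to $u\psi u^*$ by a path in $\mathcal R_n(\mathcal B)$, for some unitary $u\in\mathcal B$ with $\epsilon u=1$.*

*Proof.* Let $C$ consist of the functions in $C([0,1];\mathcal B)$ whose image under $\epsilon$ is constant. Let $\pi:C\to C'\subset\mathcal B\oplus\mathcal B$ be evaluation at the endpoints, with $C'$ its image, and set $\varphi'=(\varphi,\psi)$.

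Let $N$ be the constant module $c_n(\varphi)$. Mark it by the identity at $0$ and by the given equivalence at $1$. Theorem 5.4 gives an almost homomorphism on a module isomorphic to $\chi_0N=C$. This is a path in $\mathcal R_n(\mathcal B)$ from $u_0\varphi u_0^*$ to $u_1\psi u_1^*$, for some unitary $(u_0,u_1)\in C'$. Conjugate the path by $u_0^*$. ∎

The next two lemmas show that the classes $y_n$ control all other classes.

**Lemma 6.2.** *Let $F$ be a unital $C^*$-algebra, and let $T\in E_\infty\odot F$ be left invertible in $\mathcal A\otimes F$. Then, for all large $n$, there is a unital $*$-homomorphism $\sigma_n:D_n\to F$ with the following property. For every almost homomorphism $\varphi$ on $E_n$, the range of $\sigma_nL_\varphi$ equals the range of $(\varphi\otimes\mathrm{id})(T)$.*

*Proof.* Choose $\delta>0$ with $T^*T-\delta>0$. We first recall why $T^*T-\delta$ lies in the cone $\Sigma$ of finite sums of elements $Z^*Z$, $Z\in E_\infty\odot F$ (cf. [O1]).

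This algebra is spanned by unitaries, so $1$ is an algebraic interior point of $\Sigma$ in its selfadjoint part. If $T^*T-\delta\notin\Sigma$, separation gives a unital functional that is non-negative on $\Sigma$ and non-positive on $T^*T-\delta$. Its GNS representation is by bounded operators and extends to $\mathcal A\otimes F$. This is a contradiction.

Thus, for some $n_0$,
$$
T=\sum_{i\le n_0}x_i\otimes d_i,\qquad T^*T-\delta=\sum_{i,j\le n_0}x_i^*x_j\otimes\Gamma_{ij},
$$
where $\Gamma$ is a positive matrix over $F$. For $n\ge n_0$, extend $(d_i)$ and $\Gamma$ by zeros. For large $n$ we can define
$$
d_*=\Big(\delta-\frac1n\sum_{i\ge1}(d_i^*d_i+\Gamma_{ii})\Big)^{1/2}.
$$
Let $d\in F^k$ be the column with $d_*$ in the first block, $(d_i)$ in the main block, and the rows of $\Gamma^{1/2}$ in the auxiliary blocks. In $E_n\odot F$ we have
$$
\sum_{l,l'}q_{ll'}\otimes d_l^*d_{l'}
=-d_*^2+\Big(T^*T-\frac1n\sum_{i\ge1}d_i^*d_i\Big)-\Big(T^*T-\delta+\frac1n\sum_{i\ge1}\Gamma_{ii}\Big)=0.
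$$
Since $xd=T$ is left invertible, $d^*d>0$. Hence the range projection of $d$ satisfies the defining relations of $D_n$, and so defines $\sigma_n$. Finally, $\varphi(x)d=(\varphi\otimes\mathrm{id})(T)$. ∎

For such $T$, with $F$ separable, let $r_T$ be the cokernel projection of $\epsilon T$. Let $y_T$ be the class of $\operatorname{coker}T$ over the pair $(F\otimes\mathbb K,r_T)$.

**Lemma 6.3.** *For any class $y$ of $A$ over a pair $(D,r)$, there are $F$, $T$ as above and a morphism $j:(D,r)\to(F\otimes\mathbb K,r_T)$ such that $j_*y=y_T$ and $j_*$ is injective on the classes of $B$.*

*Proof.* Let $y=[p]$ and $F=D^+\otimes\mathcal T$, and set $j(d)=d\otimes(1-SS^*)\otimes e_{11}$. The cokernel of the isometry $p\otimes S+(1-p)\otimes1$ represents $j_*y$. Approximate this isometry by $T\in E_\infty\odot F$ with the same image under $\epsilon$. Then $y_T=j_*y$.

The map $j$ identifies $\mathcal B\otimes D$ with an ideal in a corner of $\mathcal B\otimes F\otimes\mathbb K$. A partial isometry between two projections of this ideal belongs to it. So $j_*$ is injective. ∎

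**Theorem 6.4.** *Let $A$, $B$ be separable $C^*$-algebras.*

1. *The map $\varphi\mapsto\varphi_*$ is a bijection from the weak equivalence classes of asymptotic homomorphisms from $A$ to $B$ onto the natural transformations $V(A;\cdot)\to V(B;\cdot)$ that preserve the distinguished classes.*
2. *If $A$ and $B$ are unital, it is a bijection from the weak equivalence classes of unital asymptotic homomorphisms onto the natural transformations $V(A\otimes\cdot)\to V(B\otimes\cdot)$ that take $[1_A]$ to $[1_B]$.*

*Proof.* **Claim 1.** *The map is injective.*

For each $n$ and all large $m$, we have $\varphi_*(y_n)=c_n(\varphi_m)$. So if $\varphi_*=\psi_*$, we can choose $n(m)\to\infty$ such that $c_{n(m)}(\varphi_m)=c_{n(m)}(\psi_m)$ for all large $m$. Lemma 6.1 gives unitaries $u_m$ and paths in $\mathcal R_{n(m)}(\mathcal B)$ from $\varphi_m$ to $u_m\psi_mu_m^*$. These paths form a homotopy of discrete asymptotic homomorphisms.

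**Claim 2.** *For any $\theta$ as in the theorem, there are $\varphi_n\in\mathcal R_n(\mathcal B)$ such that, for every class $y$, one has $\varphi_{n*}(y)=\theta(y)$ for all large $n$.*

Let $N$ be the marked module of $\theta(y_n)$. By (2.3), $\chi_{1*}y_n=[0]$ and $\chi_{0*}y_n=[1]$. The transformation $\theta$ preserves both classes; in the unital case, $\theta[0]=[0]$ follows from naturality for the zero map. Hence $\chi_1N=0$ and $\chi_0N\cong\mathcal B$.

Theorem 5.4, applied to $\pi=\epsilon$, gives an almost homomorphism on a module isomorphic to $\mathcal B$. Identify this module with $\mathcal B$ by a unitary whose scalar part is $1$. We obtain $\varphi_n\in\mathcal R_n(\mathcal B)$ with
$$c_n(\varphi_n)=\theta(y_n).$$

Let $T$ be as in Lemma 6.2, with $F$ separable. Apply that lemma to $\epsilon$, to the inclusion $E_n\subset\mathcal A$, and to $\varphi_n$. For large $n$ it shows that $\sigma_n(r_n)=r_T$, that $\sigma_{n*}y_n=y_T$, and that
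$$
\theta(y_T)=\sigma_{n*}\theta(y_n)=\sigma_{n*}c_n(\varphi_n)=[\operatorname{coker}(\varphi_n\otimes\mathrm{id})(T)]=\varphi_{n*}(y_T).
$$
By Lemma 6.3 and naturality, the same holds for every class $y$.

**Claim 3.** *The map is surjective.*

Apply Claim 2 to the classes $y_m$. There is an increasing sequence $n(m)\ge m$ such that $c_m(\varphi_n)=\theta(y_m)$ for all $n\ge n(m)$. Set $\psi_m=\varphi_{n(m)}$. Then $c_m(\psi_m)=c_m(\psi_{m+1})$.

By Lemma 6.1, we can conjugate $\psi_2,\psi_3,\ldots$ in turn so that $\psi_m$ and $\psi_{m+1}$ are joined by a path in $\mathcal R_m(\mathcal B)$. Conjugation does not change the induced classes. Concatenating the paths gives an asymptotic homomorphism $\psi$, and $\psi_*=\theta$ by Claim 2. ∎

## 7. Shape equivalence and comparison of projections

Two inductive systems are *equivalent* if, after passing to subsystems, there are $*$-homomorphisms going alternately between them whose consecutive compositions are homotopic to the connecting maps. By [Bl, Theorem 4.8], two separable $C^*$-algebras are shape equivalent if and only if they are limits of equivalent inductive systems. By [D], this holds if and only if they are isomorphic in the homotopy category of asymptotic homomorphisms. In the unital case we use unital systems and maps.

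**Theorem 7.1.** *Separable $C^*$-algebras $A$ and $B$ are shape equivalent if and only if there is a natural isomorphism $V(A;\cdot)\cong V(B;\cdot)$ preserving the distinguished classes.*

*Unital separable $A$ and $B$ are shape equivalent if and only if there is a natural isomorphism $V(A\otimes\cdot)\cong V(B\otimes\cdot)$ taking $[1_A]$ to $[1_B]$.*

*Proof.* Necessity follows from homotopy invariance and continuity.

For sufficiency, let $\theta$ be such an isomorphism, and keep the conventions of Section 6. Let $\mathcal A_n$ be the universal unital $C^*$-algebra generated by a unital selfadjoint linear map on $E_n$ with $\|\Delta\|\le1/n$. Then $\mathcal A=\varinjlim\mathcal A_n$, with canonical maps $i_n:\mathcal A_n\to\mathcal A$. In the same way write $\mathcal B=\varinjlim\mathcal B_m$, with canonical maps $j_m$. All maps below are unital and respect $\epsilon$. In the general case, one passes to the kernels of $\epsilon$ at the end.

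**Claim 1.** *For each $n$ there are $m$ and $\alpha:\mathcal A_n\to\mathcal B_m$ with $(j_m\alpha)_*=\theta\, i_{n*}$.*

By Theorem 6.4, $\theta=\varphi_*$ for some $\varphi$. For large $t$, the maps $\varphi_t|_{E_n}$ define a path of $*$-homomorphisms $\mathcal A_n\to\mathcal B$ representing $\varphi\, i_n$. Each of them induces $\theta\, i_{n*}$. The space $\mathcal R_n$ is defined by a strict inequality on a finite-dimensional domain. Hence each element of $\mathcal R_n(\mathcal B)$ is connected by a path to the image of an element of some $\mathcal R_n(\mathcal B_m)$. This gives $\alpha$.

**Claim 2.** *If $\alpha,\alpha':\mathcal A_{n+1}\to\mathcal A_l$ satisfy $(i_l\alpha)_*=(i_l\alpha')_*$, then, after increasing $l$, their compositions with $\mathcal A_n\to\mathcal A_{n+1}$ are homotopic up to an inner automorphism.*

The canonical map $E_n\to\mathcal A_{n+1}$ lies in $\mathcal R_n(\mathcal A_{n+1})$. Its compositions with $\alpha$ and $\alpha'$ have the same class $c_n$ over $\mathcal A$, and therefore over $\mathcal A_l$ for some larger $l$. Now apply Lemma 6.1.

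Both claims also hold with $A$ and $B$ interchanged. Call a map $\mathcal A_n\to\mathcal B_m$ *good* if it factors through a map on $\mathcal A_{n+1}$ as in Claim 1. Define good maps $\mathcal B_m\to\mathcal A_l$ in the same way, using $\theta^{-1}$. A good map stays good when it is followed by a connecting map or an inner automorphism.

Given a good map $\alpha:\mathcal A_n\to\mathcal B_m$, choose a good map $\beta:\mathcal B_m\to\mathcal A_l$. By Claim 2, we can increase $l$ and follow $\beta$ by an inner automorphism so that $\beta\alpha$ is homotopic to the connecting map. Repeating this alternately gives an equivalence of the two systems. ∎

For the existence of discrete asymptotic homomorphisms into a finite algebra, it is enough to compare projections of the coefficient algebra.

**Theorem 7.2.** *Let $A$ be a unital separable $C^*$-algebra, and let $B$ be a unital $C^*$-algebra in which every isometry is unitary. The following are equivalent:*

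1. *there is a unital $*$-homomorphism $A\to\ell^\infty(B)/c_0(B)$;*
2. *for every separable $C^*$-algebra $D$ and all projections $p,p'$ over $D$, if $1\otimes p\precsim1\otimes p'$ over $A\otimes D$, then $1\otimes p\precsim1\otimes p'$ over $B\otimes D$.*

*Proof.* Assume (1). We obtain a $*$-homomorphism $A\otimes D\to\ell^\infty(B\otimes D)/c_0(B\otimes D)$. A subequivalence between constant projections in the latter algebra lifts to some coordinate. This gives (2).

Assume (2). The left invertible map $L_\varphi$ associated with the inclusion $E_n\subset A$ shows that $1\otimes e\precsim1\otimes1$ over $A\otimes D_n$. So there is an isometry $L:WB\to\widetilde B$. The map $\chi_1L$ is an isometry in $B$, hence a unitary. Thus $N=\operatorname{coker}L$ satisfies $\chi_1N=0$ and $\chi_0N=B$.

By Theorem 5.4 and (2.3), there is an almost homomorphism $E_n\to B$ with $\|\Delta\|<1/n$. These maps, for all $n$, give (1). ∎

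**Corollary 7.3.** *Let $A$ be a unital separable $C^*$-algebra.*

1. *$A$ has a character if and only if the map $V(D)\to V(A\otimes D)$ reflects subequivalence for every separable $D$.*
2. *$A$ has a non-zero MF quotient if and only if, for every separable $D$, the relation $1\otimes p\precsim1\otimes p'$ over $A\otimes D$ implies that $p^{\oplus m}\precsim p'^{\oplus m}$ over $D$ for some $m\ge1$.*

*Proof.* Apply Theorem 7.2 with $B=\mathbb C$ and with $B$ the universal UHF algebra. ∎
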